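\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{sep}{Separability criterion}
\newtheorem{example}{Example}
\newtheorem*{unth}{Theorem}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\dyad}[1]{|#1\rangle\langle #1|}
\newcommand{\ev}[2]{\langle #2|#1|#2\rangle}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
{\Large\bf Spectral separability criteria that detect bound entanglement}

\medskip
\begin{quotation}\noindent
We derive separability criteria that involve only the eigenvalues of a bipartite state and of its two reductions. Unlike the majorization criterion, they are not implied by positivity of the partial transpose. They give a sharp gap in the possible ranks of separable states with flat spectra, and they detect two-qutrit bound entangled states of full rank. After one local filter, they detect every two-qutrit bound entangled state of rank four.
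\end{quotation}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A bipartite state is separable if it can be written as
\begin{equation}\label{dec}
\rho=\sum_{\mu=1}^{L}q_\mu\dyad{z_\mu},\qquad \ket{z_\mu}=\ket{x_\mu}\otimes\ket{y_\mu},
\end{equation}
with unit vectors $x_\mu,y_\mu$ and probabilities $q_\mu>0$. Such a state has a positive partial transpose (PPT)~\cite{Peres}. Every PPT state in turn satisfies the reduction criterion $\rho_A\otimes I\geqslant\rho$~\cite{Red}. Entangled PPT states are bound entangled.

Several criteria use spectral information alone. Nielsen and Kempe~\cite{NK} proved that a separable state is majorized by both of its reductions. They showed that this is the best criterion involving the spectra of $\rho$ and of one reduction. They also found two-qubit states of rank two that obey majorization although no separable state shares all three of their spectra. Antipin~\cite{Antipin} used rank one operator-sum representations to obtain two criteria relating the eigenvalues of $\rho$ to the Schmidt coefficients of its eigenvectors.

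None of these results detects bound entanglement. Majorization and the entropic inequalities follow from the reduction criterion~\cite{Hiroshima,VW}, and we check below that the two criteria of Ref.~\cite{Antipin} do too. A related class of spectrally defined witnesses has the same limitation~\cite{CKS}. The majorization relations of Ref.~\cite{AS} do detect PPT states, but they require the image of $\rho$ under a positive map. We know of no published inequality for the eigenvalues of $\rho$, $\rho_A$ and $\rho_B$ that holds for separable states and fails for a PPT state.

In this paper we obtain such inequalities. Let $r,m,n$ be the ranks of $\rho,\rho_A,\rho_B$, and let $p_j,a_j,b_j$ be their eigenvalues in non-increasing order. We always restrict the local spaces to the supports of the reductions, so that $a_m,b_n>0$. Majorization says that the largest global eigenvalues of a separable state cannot be too large. We show that at low rank they also cannot be too small. With $s=(r-m)(r-n)$, a separable state satisfies
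\begin{align*}
\frac1{p_1}+\frac{p_{s+3}}{a_1b_1}&\leqslant\frac1{a_m}+\frac1{b_n} &&\text{if } s+3\leqslant r,\\
p_1&\geqslant a_m &&\text{if } 3\leqslant n\leqslant m,\ r\leqslant m+1 .
\end{align*}
A third inequality extends the second one, with an explicit error term, to states of higher rank. All three are violated by PPT states. We also show that the data used in Ref.~\cite{Antipin} are enough to certify bound entanglement.

Section~\ref{sec2} contains two lemmas on separable decompositions. In Section~\ref{sec31} we derive the criteria, and in Section~\ref{sec32} we apply them and examine their sharpness. Section~\ref{sec4} proves a converse for two-qutrit states of rank four. Section~\ref{sec5} lists open questions.

\section{\label{sec2}Rank one representations and the spectrum}

Under channel-state duality, Eq.~\eqref{dec} is an operator-sum representation of the map associated with $\rho$, in which every operator has rank one~\cite{HSR,Antipin}. In this section we show that the ranks and the spectra restrict such representations. We work with the vectors $z_\mu$ rather than with the operators.

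Equation~\eqref{dec} writes the reduction operator as a mixture of projectors of rank $n-1$:
\begin{equation}\label{R}
R:=\rho_A\otimes I-\rho=\sum_\mu q_\mu R_\mu,\qquad R_\mu=\dyad{x_\mu}\otimes\bigl(I-\dyad{y_\mu}\bigr).
\end{equation}
In particular $R\geqslant0$, so $p_1\leqslant a_1$. In the other direction, every unit vector $\psi$ satisfies
\begin{equation}\label{gap}
a_m-p_1\leqslant\ev{R}{\psi}.
\end{equation}

A finite family of nonzero vectors is \emph{connected} if it cannot be divided into two nonempty parts whose spans intersect trivially. Every family is a disjoint union of connected components whose spans form a direct sum. We need the following case of the splitting theorem of Lovitz and Petrov~\cite{LP}, which is a form of Kneser's theorem for products of codes~\cite{MZ}.

\begin{unth}[splitting theorem]
If a family of product vectors $x_\mu\otimes y_\mu$ is connected, then
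\[
\dim\mathrm{span}\{x_\mu\otimes y_\mu\}\geqslant\dim\mathrm{span}\{x_\mu\}+\dim\mathrm{span}\{y_\mu\}-1 .
\]
\end{unth}

Take a decomposition~\eqref{dec} with the least possible $L$. Let $J$ be the set of indices that form one-element components of $\{z_\mu\}$. Let $r_0,m_0,n_0$ be the dimensions spanned by the $z_\mu$, the $x_\mu$ and the $y_\mu$ with $\mu\notin J$. Then $|J|=r-r_0$. We put
\[
l=r-m,\qquad k=r-n,\qquad l_0=r_0-m_0,\qquad k_0=r_0-n_0 .
\]

\begin{lemma}\label{lem1}
Either $L=r$ and $r_0=k_0=l_0=0$, or $k_0,l_0\geqslant1$. In both cases $r_0\leqslant k_0l_0+2$. If $l_0=1$, then $n_0=2$.
\end{lemma}

\begin{proof}
Let there be $c$ components with more than one element. The case $c=0$ is the first alternative, so assume $c\geqslant1$. Let $r_i,m_i,n_i$ be the global and local dimensions of the $i$-th such component.

This component is linearly dependent, so it has more than $r_i$ elements. If $m_i=1$ or $n_i=1$, its contribution to $\rho$ is a product operator of rank $r_i$. That operator can be written with $r_i$ terms, contrary to the minimality of $L$. Hence $m_i,n_i\geqslant2$, and the splitting theorem gives
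\[
r_i-m_i\geqslant n_i-1\geqslant1,\qquad r_i-n_i\geqslant m_i-1\geqslant 1,\qquad r_i\leqslant(r_i-m_i)+(r_i-n_i)+1 .
\]
Since $r_0=\sum_ir_i$, $m_0\leqslant\sum_im_i$ and $n_0\leqslant\sum_in_i$, summation yields
\[
c\leqslant\min(k_0,l_0),\qquad r_0\leqslant k_0+l_0+c .
\]
Suppose, by symmetry, that $k_0\leqslant l_0$. Then
\[
r_0-k_0l_0\leqslant 2k_0+l_0-k_0l_0=2-(k_0-1)(l_0-2)\leqslant2,
\]
because either $k_0=1$ or $l_0\geqslant2$. Finally, $l_0=1$ forces $c=1$, and then $1\leqslant n_0-1\leqslant r_0-m_0=1$.
\end{proof}

Lemma~\ref{lem1} depends on exact ranks. The next lemma uses only eigenvalues. It says that a separable state concentrated on $t$ sufficiently large eigenvalues is concentrated near $t$ product vectors. For an integer $t\geqslant2$ with $p_t>0$, define
\begin{equation}\label{taudelta}
\tau_t=\sum_{j>t}p_j,\qquad \delta_t=1+\frac{\sqrt t}{t+1}-\frac{\max(a_1,b_1)}{p_t}.
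\end{equation}

\begin{lemma}\label{lem2}
If $\delta_t>0$, then for any decomposition~\eqref{dec} there is a set $S$ of at most $t$ indices such that
\begin{equation}\label{centers}
\sum_\mu q_\mu\min_{i\in S}\bigl(1-|\ip{z_i}{z_\mu}|^2\bigr)\leqslant\frac{6\tau_t}{\delta_t^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\delta_t$. Let $\Pi$ project onto eigenvectors of $\rho$ belonging to $p_1,\dots,p_t$, and put $e(\varphi)=\ev{(I-\Pi)}{\varphi}$. Then $\sum_\mu q_\mu e(z_\mu)=\tau_t$. The function $h(\gamma)=\sqrt\gamma/(1+\gamma)$ increases on $[0,1]$. Set
\[
h_0=h(1/t)=\frac{\sqrt t}{t+1},\qquad \eta=\frac{(t+1)\delta^2}{6},\qquad\gamma_0=\frac{1-\eta}{t}.
\]
From $p_t\leqslant a_1$ we get $\delta\leqslant h_0$. Hence $\eta<1/6$, $\eta h_0\leqslant\delta/6$, and
\begin{equation}\label{h}
h(\gamma_0)\geqslant\sqrt{1-\eta}\;h_0\geqslant h_0-\delta/6 .
\end{equation}

\emph{Step 1.} We claim that unit product vectors $z=x\otimes y$ and $z'=x'\otimes y'$ with $\gamma=|\ip z{z'}|\geqslant\gamma_0$ satisfy
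\begin{equation}\label{pair}
1-\gamma^2\leqslant\frac{3}{\delta^2}\bigl(e(z)+e(z')\bigr).
\end{equation}
Assume $\gamma<1$. Choose the phases so that $\alpha=\ip x{x'}$ and $\beta=\ip y{y'}$ are positive. Exchanging the subsystems if necessary, let $\alpha\geqslant\sqrt\gamma\geqslant\beta$. Define
\[
\varphi_\pm=\frac{z\pm z'}{\sqrt{2(1\pm\gamma)}},\qquad u=\frac{x+x'}{\|x+x'\|},\qquad X=\dyad u\otimes I .
\]
The vectors $X\varphi_\pm$ are nonzero multiples of $u\otimes(y\pm y')$, so they are orthogonal. Let $\psi_\pm$ be their normalizations. Then
\begin{equation}\label{excess}
\sum_\pm|\ip{\psi_\pm}{\varphi_\pm}|^2=\sum_\pm\frac{(1+\alpha)(1\pm\beta)}{2(1\pm\gamma)}
=1+\frac{\alpha(1-\beta^2)}{1-\gamma^2}\geqslant1+h(\gamma).
\end{equation}

For any unit vectors $\varphi,\psi$ we have
\[
\ev\Pi\psi\geqslant|\ip\psi\varphi|^2-\sqrt{e(\varphi)}.
\]
This is clear if $\Pi\varphi=0$. Otherwise $\Pi$ dominates the projector onto $\Pi\varphi$, and that projector differs from $\dyad\varphi$ by $\sqrt{e(\varphi)}$ in operator norm.

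Now use $\Pi\leqslant\rho/p_t$, $X\geqslant\sum_\pm\dyad{\psi_\pm}$ and Eq.~\eqref{excess}:
\[
1+h_0-\delta=\frac{\max(a_1,b_1)}{p_t}\geqslant\Tr\Pi X\geqslant1+h(\gamma)-\sqrt{e(\varphi_+)}-\sqrt{e(\varphi_-)} .
\]
By Eq.~\eqref{h}, the two square roots add up to at least $5\delta/6$. Also
\[
e(z)+e(z')=(1+\gamma)e(\varphi_+)+(1-\gamma)e(\varphi_-),
\]
so the Cauchy--Schwarz inequality gives
\[
\frac{25}{36}\,\delta^2\leqslant\frac{2}{1-\gamma^2}\bigl(e(z)+e(z')\bigr).
\]
This proves Eq.~\eqref{pair}.

\emph{Step 2.} Run through the indices in order of non-decreasing $e(z_\mu)$. Add $\mu$ to $S$ whenever $|S|<t$ and $|\ip{z_i}{z_\mu}|<\gamma_0$ for all $i$ already in $S$. We show that every $\mu$ satisfies
\begin{equation}\label{each}
\min_{i\in S}\bigl(1-|\ip{z_i}{z_\mu}|^2\bigr)\leqslant6\,e(z_\mu)/\delta^2 .
\end{equation}
This is trivial for $\mu\in S$. If $z_\mu$ has overlap at least $\gamma_0$ with an earlier $z_i$, $i\in S$, it follows from Eq.~\eqref{pair}.

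In the remaining case $S$ already has $t$ elements, and the $t+1$ vectors indexed by $S\cup\{\mu\}$ have pairwise overlaps below $\gamma_0$. Their Gram matrix is therefore at least $(1-t\gamma_0)I=\eta I$. Since $\rank\Pi=t$, there are coefficients $v_i$ with $\sum_i|v_i|^2=1$ and $\Pi\sum_iv_iz_i=0$. Hence
\[
\eta\leqslant\Bigl\|\sum_iv_i(I-\Pi)z_i\Bigr\|^2\leqslant\sum_ie(z_i)\leqslant(t+1)\,e(z_\mu).
\]
Thus $6e(z_\mu)/\delta^2\geqslant1$, and Eq.~\eqref{each} holds again. Averaging it with the weights $q_\mu$ gives Eq.~\eqref{centers}.
\end{proof}

\section{Applications of Lemmas~\ref{lem1} and~\ref{lem2}}

\subsection{\label{sec31}Spectral separability criteria}

Let $\rho$ be separable, with a minimal decomposition as in Lemma~\ref{lem1}. Consider the $L\times L$ Gram matrices
\[
A_{\mu\nu}=\sqrt{q_\mu q_\nu}\,\ip{x_\mu}{x_\nu},\qquad
B_{\mu\nu}=\sqrt{q_\mu q_\nu}\,\ip{y_\mu}{y_\nu},\qquad
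G=Q^{-1/2}(A\circ B)\,Q^{-1/2},
\]
where $Q=\diag(q_\mu)$ and $\circ$ is the entrywise product. Their nonzero eigenvalues are those of $\rho_A$, $\rho_B$ and $\rho$, respectively.

Let $P$ and $P'$ project onto the kernels of $A$ and $B$. In frame theory these are known as Naimark complements. We have
\[
a_m(I-P)\leqslant A\leqslant a_1(I-P),\qquad b_n(I-P')\leqslant B\leqslant b_1(I-P').
\]
The lower bounds give $1-P_{\mu\mu}\leqslant q_\mu/a_m$ and $1-P'_{\mu\mu}\leqslant q_\mu/b_n$. The upper bounds and the Schur product theorem~\cite{HJ} give
\[
A\circ B\leqslant a_1b_1\,(I-P)\circ(I-P')=a_1b_1\bigl[\diag(1-P_{\mu\mu}-P'_{\mu\mu})+P\circ P'\bigr].
\]
Consequently
\begin{equation}\label{G}
G\leqslant\diag\bigl(f(q_\mu)\bigr)+a_1b_1\,Q^{-1/2}(P\circ P')\,Q^{-1/2},
\end{equation}
where
\[
f(q)=a_1b_1\Bigl(\frac1{a_m}+\frac1{b_n}-\frac1q\Bigr)
\]
is an increasing function of $q>0$.

We next restrict Eq.~\eqref{G} to the indices in $J$, and denote the principal submatrices by a subscript $J$. The kernel of $A$ is the space of linear relations among the vectors $\sqrt{q_\mu}\,x_\mu$. It has dimension $L-m$, and the relations involving no index of $J$ form a subspace of dimension $L-|J|-m_0$. The rank of $P_J$ is the difference of these dimensions. The same reasoning applies to $P'$, so
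\begin{equation}\label{ranks}
\rank P_J=l-l_0,\qquad\rank P'_J=k-k_0 .
\end{equation}
In particular $l_0\leqslant l$ and $k_0\leqslant k$. Hence $P_J\circ P'_J$ has rank at most $s'=(l-l_0)(k-k_0)$. With $s=kl$, Lemma~\ref{lem1} gives
\begin{equation}\label{count}
s'+r_0\leqslant s-k_0l_0+r_0\leqslant s+2 .
\end{equation}

Let $1\leqslant j\leqslant r-s-2$. Then $j+s'\leqslant|J|$ by Eq.~\eqref{count}. Write $q_{(j)}$ for the $j$-th largest weight with index in $J$, and $\lambda_i(G_J)$ for the $i$-th largest eigenvalue of $G_J$. The matrix $G_J$ has the same nonzero eigenvalues as $\sum_{\mu\in J}q_\mu\dyad{z_\mu}$, and this operator differs from $\rho$ by an operator of rank $r_0$. Two applications of Weyl's inequalities~\cite{HJ} yield
\[
p_{j+s+2}\leqslant p_{j+s'+r_0}\leqslant\lambda_{j+s'}(G_J)\leqslant f(q_{(j)}).
\]
The weights $q_\mu$ are the diagonal entries of $G$, so $j\,q_{(j)}\leqslant p_1+\dots+p_j$. We have proved the first criterion.

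\begin{sep}\label{sep1}
Let $\rho$ be separable and $s=(r-m)(r-n)$. For every $j$ with $1\leqslant j\leqslant r-s-2$,
\begin{equation}\label{crit1}
\frac{j}{p_1+\dots+p_j}+\frac{p_{j+s+2}}{a_1b_1}\leqslant\frac1{a_m}+\frac1{b_n}.
\end{equation}
\end{sep}

More can be said when $3\leqslant n\leqslant m$ and $r\leqslant m+1$. If $L=r$, then Eq.~\eqref{R} gives
\[
\rank R\leqslant(m+1)(n-1)<mn,
\]
so $R$ is singular.

Otherwise, Lemma~\ref{lem1} and Eq.~\eqref{ranks} give $l_0=l=1$, $n_0=2$ and $P_J=0$. Since $n\geqslant3$, there is an index $\mu\in J$. Since $P_J=0$, the vector $x_\mu$ is not in the span of the other $x_\nu$. Choose $\xi\neq0$ orthogonal to all $x_\nu$ with $\nu\neq\mu$. Every term of Eq.~\eqref{R} annihilates $\xi\otimes y_\mu$, so $R$ is singular in this case too. Equation~\eqref{gap} now gives the second criterion.

\begin{sep}\label{sep2}
Let $\rho$ be separable, with $3\leqslant n\leqslant m$ and $r\leqslant m+1$. Then $\rho_A\otimes I-\rho$ is singular, and
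\begin{equation}\label{crit2}
p_1\geqslant a_m .
\end{equation}
In particular, if $\rho_A=I/m$, then $p_1=1/m$.
\end{sep}

To remove the upper bound on the rank, let $n\leqslant m$ and apply Lemma~\ref{lem2} with $t=m+1$. The projectors $R_i$, $i\in S$, have total rank at most $(m+1)(n-1)<mn$. They therefore annihilate a common unit vector $\psi$.

Fix $i\in S$. Then $\psi=\zeta\,x_i\otimes y_i+\psi'$ for some $\zeta\in\C$ and $\psi'\in x_i^\perp\otimes\C^n$. For any $\mu$, put $\alpha=|\ip{x_i}{x_\mu}|$ and $\beta=|\ip{y_i}{y_\mu}|$. The triangle and Cauchy--Schwarz inequalities give
\[
\|R_\mu\psi\|\leqslant|\zeta|\,\alpha\sqrt{1-\beta^2}+\|\psi'\|\sqrt{1-\alpha^2}\leqslant\sqrt{1-\alpha^2\beta^2}.
\]
Thus $\ev{R_\mu}\psi\leqslant1-|\ip{z_i}{z_\mu}|^2$ for every $i\in S$. Combining Eqs.~\eqref{R}, \eqref{gap} and \eqref{centers}, we obtain the third criterion.

\begin{sep}\label{sep3}
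Let $\rho$ be separable and $n\leqslant m$. Suppose that $p_{m+1}>0$ and
\[
\delta:=1+\frac{\sqrt{m+1}}{m+2}-\frac{\max(a_1,b_1)}{p_{m+1}}>0 .
\]
Then
\begin{equation}\label{crit3}
\delta^2\,(a_m-p_1)\leqslant6\sum_{j>m+1}p_j .
\end{equation}
\end{sep}

We now turn to the data used in Ref.~\cite{Antipin}. Let $\rho=\sum_{a=1}^rp_a\dyad{\Psi_a}$ be a spectral decomposition, and let $\lambda^{(a)}_1\geqslant\lambda^{(a)}_2\geqslant\dots$ be the eigenvalues of $\rho^{(a)}_A=\Tr_B\dyad{\Psi_a}$. The two criteria of that paper are
\begin{equation}\label{old}
\lambda_1^{(a)}\geqslant p_a,\qquad\Bigl(\sum_{a'\neq a}\lambda_1^{(a')}\Bigr)^2\geqslant p_a\lambda_2^{(a)} .
\end{equation}
Both hold whenever $R\geqslant0$, and hence for every PPT state. Indeed, $R\geqslant0$ gives $p_a\leqslant\Tr\rho_A\rho_A^{(a)}\leqslant\lambda_1^{(a)}$. It also implies majorization~\cite{Hiroshima}, so $m\leqslant r$ and every $\lambda_1^{(a')}$ is at least $1/r$. For $r\geqslant2$, the left side of the second inequality is then at least $1/4$, while its right side is at most $\lambda_1^{(a)}\lambda_2^{(a)}\leqslant1/4$. For $r=1$ both sides vanish.

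A stronger conclusion can be drawn from the same data. Let $\rho$ be separable on $\C^d\otimes\C^d$, with $d\geqslant3$ and $r\leqslant d+1$, and put
\[
\sigma=\sum_ap_a\lambda_d^{(a)} .
\]
If $\sigma>0$, then $m=n=d$ and $\rho_A\geqslant\sigma I$. Criterion~\ref{sep2} provides a unit vector $\psi$ with $R\psi=0$, and
\begin{equation}\label{chain}
p_1\geqslant\ev\rho\psi=\ev{\rho_A\otimes I}\psi\geqslant\sigma .
\end{equation}

Consider the case of equality for $d=3$ and $r=4$, with all $\lambda^{(a)}_3>0$. Let $E$ and $F$ be the supports of the two reductions of $\psi$. Equality in Eq.~\eqref{chain} puts $E$ inside the lowest eigenspace of every $\rho_A^{(a)}$. If $\dim E=3$, this gives $\rho_A=p_1I$ and $p_1=1/3$.

Suppose that $\dim E$ is $1$ or $2$. Since $R_\mu\psi=0$, the vector $(\bra{x_\mu}\otimes I)\psi\in F$ is a multiple of $y_\mu$. It is nonzero unless $x_\mu\perp E$. So for each $\mu$ either $x_\mu\perp E$ or $y_\mu\in F$, and the range of $\rho$ is orthogonal to $E\otimes F^\perp$. In adapted bases, the coefficient matrix of $\Psi_a$ therefore has the form
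\[
c=\begin{pmatrix}c_1&0\\c_2&c_3\end{pmatrix},
\]
where $c_1$ and $c_3$ are invertible. The subspace $E$ is invariant under $\rho_A^{(a)}=cc^\dagger$, so $c_1c_2^\dagger=0$ and $c_2=0$.

The range of $\rho$ thus lies in $(E\otimes F)\oplus(E^\perp\otimes F^\perp)$. Each product vector $z_\mu$ must lie in one of the two summands, so both are invariant under $\rho$. One summand is one-dimensional. It is spanned by an eigenvector of $\rho$ that has nonzero overlap with every $\Psi_a$. Hence all four $p_a$ coincide, and we arrive at the last criterion.

\begin{sep}\label{sep4}
A separable state on $\C^d\otimes\C^d$, $d\geqslant3$, of rank at most $d+1$ satisfies
\begin{equation}\label{crit4}
p_1\geqslant\sum_ap_a\lambda^{(a)}_d .
\end{equation}
If $d=3$, $r=4$ and all $\lambda^{(a)}_3>0$, then equality is possible only for $p_1=1/3$ or $p_1=1/4$.
\end{sep}

\subsection{\label{sec32}Application to concrete states}

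We call a state \emph{flat} if $\rho$, $\rho_A$ and $\rho_B$ are all proportional to projectors.

\begin{example}
A gap in the ranks of flat separable states.
\end{example}

For a flat state, Eq.~\eqref{crit1} reads $r+mn/r\leqslant m+n$, which is the same as $s\leqslant0$. A separable state has $r\geqslant\max(m,n)$, so \emph{a flat separable state satisfies}
\begin{equation}\label{flat}
r=\max(m,n)\qquad\text{or}\qquad(r-m)(r-n)\geqslant r-2 .
\end{equation}
For $m=n=d$, this excludes all ranks between $d+1$ and approximately $d+\sqrt d$. Flat states of these ranks exist: take a uniform mixture of $r$ orthogonal maximally entangled states. They satisfy the reduction criterion, majorization and Eq.~\eqref{old}.

The bound~\eqref{flat} is attained for every $m\geqslant2$. Consider the normalized projector onto the largest total spin in $\C^m\otimes\C^2$. It is an average of products of spin coherent states, and hence separable. It is flat by rotational invariance, with $r=m+1$ and $s=r-2$. So the shift $s+2$ in criterion~\ref{sep1} cannot be replaced by $s+1$.

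The same states show that criterion~\ref{sep2} needs $n\geqslant3$. The projector onto spin $2$ in $\C^3\otimes\C^3$ shows in the same way that criterion~\ref{sep2} does not extend to $r=m+2$.

For equal dimensions the gap is exact infinitely often. Let $v_0,\dots,v_j$ be the unit vertices of a regular simplex in $\C^j$, and let $w_0,\dots,w_j$ be an orthonormal basis of $\C^{j+1}$. The product vectors
\[
(w_\mu\otimes v_\nu)_A\otimes(v_\mu\otimes w_\nu)_B,\qquad0\leqslant\mu,\nu\leqslant j,
\]
are orthonormal. Their uniform mixture is flat, with $m=n=d=j(j+1)$ and $r=(j+1)^2$. For $j\geqslant2$, Eq.~\eqref{flat} excludes every rank strictly between $d$ and $(j+1)^2$.

\begin{example}\label{exppt}
Bound entanglement certified by eigenvalues.
\end{example}

We use a family of two-qutrit states from Ref.~\cite{HKP}. For $\kappa>0$, let $g=\kappa^2+\kappa^{-2}$ and
\[
\ket{\phi_i}=\kappa\ket{i,i+1}+\kappa^{-1}\ket{i+1,i},
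\]
with indices modulo $3$. Set
\begin{equation}\label{family}
\rho_g=\frac1{3(1+g)}\Bigl(\sum_{i,j}\ket{ii}\bra{jj}+\sum_i\dyad{\phi_i}\Bigr).
\end{equation}
Partial transposition exchanges the off-diagonal terms of the two sums and fixes the diagonal ones. It therefore leaves $\rho_g$ unchanged, and $\rho_g$ is PPT. Both reductions equal $I/3$, and the nonzero eigenvalues are
\[
\frac1{1+g},\qquad\frac g{3(1+g)}\quad\text{(three times)}.
\]
For $\kappa\neq1$ we have $g>2$ and $p_1<1/3$, so criterion~\ref{sep2} is violated. Thus \emph{every state with the same global and local spectra as the PPT state $\rho_g$, $g>2$, is entangled}.

At $g=3$ the state is flat, with $(m,n,r)=(3,3,4)$. It also violates criterion~\ref{sep1}, since $4+9/4>6$.

\begin{example}
PPT states of full rank.
\end{example}

Let $\rho=(1-\varepsilon)\rho_3+\varepsilon I/9$, with $0<\varepsilon\leqslant10^{-4}$. This state is PPT and has maximally mixed reductions. Its spectrum satisfies
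\[
p_1=\dots=p_4=\frac14-\frac{5\varepsilon}{36},\qquad\sum_{j>4}p_j=\frac{5\varepsilon}9 .
\]
In criterion~\ref{sep3} we have $\delta=\frac75-\frac1{3p_4}>0.0665$ and $a_3-p_1>1/12$. The left side of Eq.~\eqref{crit3} therefore exceeds $3.6\cdot10^{-4}$, while the right side is below $3.4\cdot10^{-4}$. The violation is strict and $\rho$ is an interior point of the set of PPT states. Hence \emph{criterion~\ref{sep3} detects an open set of bound entangled states}.

The spectra also certify an open set of PPT states in every $\C^M\otimes\C^N$ with $M,N\geqslant3$. The triples of spectra of separable states on this space form a compact set. By criterion~\ref{sep2}, this set does not contain the spectra of the embedded state $\rho_3$. It therefore misses the spectra of all states in some neighbourhood of $\rho_3$, and this neighbourhood contains interior PPT states.

\begin{example}
Bound entanglement certified by the Schmidt coefficients of eigenvectors.
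\end{example}

Take $\rho_g$ with $g>3$, so that $p_1=g/(3(1+g))$ lies strictly between $1/4$ and $1/3$. One eigenvector is maximally entangled. For the other three choose
\[
(3g)^{-1/2}\sum_i\omega^{ij}\ket{\phi_i},\qquad j=0,1,2,\quad\omega=e^{2\pi\mathrm i/3}.
\]
Their reductions are $(gI+U_j+U_j^\dagger)/(3g)$, where $U_j=\omega^{-j}\sum_i\ket i\bra{i+2}$ has eigenvalues $1,\omega,\omega^2$. The smallest eigenvalue of each reduction is $(g-1)/(3g)$. Hence
\[
\sum_ap_a\lambda_3^{(a)}=\frac1{3(1+g)}+\frac g{1+g}\cdot\frac{g-1}{3g}=p_1 .
\]
Criterion~\ref{sep4} forbids this equality. So \emph{no separable two-qutrit state has these eigenvalues together with these Schmidt coefficients}, although both inequalities~\eqref{old} hold.

\section{\label{sec4}The converse for two qutrits of rank four}

Example~\ref{exppt} is not exceptional. To see this, we use the classification of Chen and \DJ okovi\'c~\cite{CDupb} and Skowronek~\cite{Skowronek}. It states that every entangled PPT state of rank four on $\C^3\otimes\C^3$ has the form
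\[
(V\otimes W)\,\Pi_0\,(V\otimes W)^\dagger,
\]
where $V,W$ are invertible and $\Pi_0$ projects onto the orthogonal complement of a five-element unextendible product basis. The partial transpose $\rho^\Gamma$ of such a state has the same form, with a conjugated basis. It therefore has rank four, and its range contains no product vector.

Separability at rank four is known to be equivalent to PPT together with the existence of a product vector in the range~\cite{CDlow}. The following theorem replaces the search for that vector by one determinant.

\begin{unth}
A two-qutrit state of rank four with invertible reductions is separable if and only if it is PPT and
\[
\det(\rho_A\otimes I-\rho)=0 .
\]
If $\rho_A=I/3$, it is separable if and only if it is PPT and $p_1=1/3$.
\end{unth}

\begin{proof}
Necessity follows from criterion~\ref{sep2}. Conversely, suppose that $\rho$ is PPT and entangled, and that $R\psi=0$ with $\psi\neq0$. Write $\psi=\sum_i\xi_i\otimes\ket i$ in a Schmidt basis of $B$, so that the nonzero $\xi_i$ are orthogonal. Take the partial transpose in this basis, and put
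\[
\psi_{ij}=\xi_i\otimes\ket j-\xi_j\otimes\ket i .
\]
Expanding the matrix elements gives
\[
\sum_{i<j}\ev{\rho^\Gamma}{\psi_{ij}}=\sum_i\ev{\rho_A}{\xi_i}-\ev\rho\psi=\ev R\psi=0 .
\]
Since $\rho^\Gamma\geqslant0$, its range lies in $\mathcal K^\perp$, where $\mathcal K$ is the span of the $\psi_{ij}$.

A product vector $x\otimes y$ belongs to $\mathcal K^\perp$ exactly when $\ip{\xi_i}x\,y_j=\ip{\xi_j}x\,y_i$ for all $i,j$. We distinguish three cases by the Schmidt rank of $\psi$.
\begin{itemize}
\item For Schmidt rank $3$, we have $\dim\mathcal K^\perp=6$. The product vectors with $y_i=\ip{\xi_i}x$ form a projective surface in $\mathbb P(\mathcal K^\perp)=\mathbb P^5$.
\item For Schmidt rank $2$, again $\dim\mathcal K^\perp=6$. The product vectors with $x$ orthogonal to all $\xi_i$ form a plane in $\mathbb P^5$.
\item For Schmidt rank $1$, we have $\dim\mathcal K^\perp=7$. The product vectors with $x$ orthogonal to all $\xi_i$ form a three-dimensional projective variety in $\mathbb P^6$.
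\end{itemize}
In each case this variety has codimension three in $\mathbb P(\mathcal K^\perp)$. By the projective dimension theorem it meets the $\mathbb P^3$ defined by the range of $\rho^\Gamma$. That range then contains a product vector, which is a contradiction.

If $\rho_A=I/3$ and $\rho$ is PPT, then $R=I/3-\rho\geqslant0$. This operator is singular exactly when $p_1=1/3$.
\end{proof}

The first case of the proof corresponds, up to a local filter, to the absence of entangled PPT states of rank four on the symmetric subspace, which was noted in Ref.~\cite{CDupb}.

Now let $\rho$ be any entangled PPT two-qutrit state of rank four. Its reductions are invertible, because PPT implies separability in smaller dimensions~\cite{HHH}. The filtered state
\[
\tfrac13\,(\rho_A^{-1/2}\otimes I)\,\rho\,(\rho_A^{-1/2}\otimes I)
\]
is again entangled and PPT, and its reduction on $A$ is $I/3$. By the theorem its largest eigenvalue is below $1/3$. Thus \emph{after this filter, Eq.~\eqref{crit2} detects every two-qutrit bound entangled PPT state of rank four}. This includes the state built from an unextendible product basis that was treated in Ref.~\cite{Antipin} through a system of nine polynomial equations.

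When both reductions are $I/3$ and $r\leqslant4$, no further spectral restriction exists. Given any spectrum $(1/3,p_2,p_3,p_4)$, take $\frac13\dyad{22}$ and add three Bell states on the levels $0,1$ with weights $p_2,p_3,p_4$. None of these weights exceeds half of their sum, so the two-qubit part is PPT and hence separable~\cite{HHH}. The resulting separable state has the prescribed spectrum, and both of its reductions are $I/3$.

\section{\label{sec5}Conclusions}

Rank one representations impose spectral restrictions on separable states that do not follow from the PPT condition. The eigenvalues of a state and of its reductions can certify bound entanglement already for two qutrits. So can the eigenvalues together with the Schmidt coefficients of the eigenvectors. The criteria obtained here complement majorization, and they are informative for states at or near low rank. They do not describe all spectra of separable states.

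The rank conditions in criteria~\ref{sep1} and~\ref{sep2} are sharp in the senses described in Section~\ref{sec32}. The constant in criterion~\ref{sep3} has not been optimized, and the noise tolerance that we have proved is small. Its optimal value is open. We also do not know whether the three spectra can certify bound entanglement when one subsystem is a qubit.

\end{document}
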